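# N=6 supersymmetric extensions of the Harry Dym hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Harry Dym hierarchies with linearly realized $N=6$ supersymmetry are constructed from Lax operators in one even and three odd variables. The first operator is of second order, and its lowest flow is written as an explicit equation for an $N=6$ superfield. The second is of non-standard type and yields infinitely many conservation laws. The three known scalar $N=2$ Harry Dym equations, including that of Tian, Popowicz and Liu, are recovered by reduction. The $N=6$ equation is a reciprocal transform of the Korteweg-de Vries equation on the Jordan superalgebra $JP_4$, and the second-order construction is shown to fail for $N\geq 8$.

## 1. Introduction

Supersymmetric versions of soliton equations are sorted by the number $N$ of their supersymmetries. For $N\ge2$ the fermions come with new bosonic fields, and integrability becomes a severe restriction. One can always raise $N$ by letting the fields depend on more odd variables while the equation keeps its form, which is known as the B-extension (see [1]). Our concern is with extensions in which all super derivatives take part in the dynamics.

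The Korteweg-de Vries (KdV) equation has three integrable $N=2$ extensions $\mathrm{SKdV}_\alpha$, with $\alpha=-2,1,4$ [2, 3, 4]. The case $\alpha=1$ is contained in an $N=3$ hierarchy [5], and the other two in an $N=4$ hierarchy [6]. Lax operators of KP type in $N$-extended superspace were proposed in [7]. An $N=8$ KdV equation was built in [8], where evidence is given that it is not integrable.

For the Harry Dym (HD) equation $w_t=\frac14w^3w_{3x}$, the published extensions known to us stop at $N=2$, apart from B-extensions. Let $w=w(x,\theta^1,\theta^2,t)$ be a bosonic superfield and $\mathcal D_i=\partial_{\theta^i}+\theta^i\partial_x$, with repeated indices summed. The three scalar equations can be written together as
$$
\begin{aligned}
w_t={}&\tfrac14w^3w_{3x}-\tfrac38w^2(\mathcal D_iw_{2x})(\mathcal D_iw)-\tfrac{\alpha+2}{8}w^2(\mathcal D_1\mathcal D_2w_x)(\mathcal D_1\mathcal D_2w)\\
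&+\tfrac{4-\alpha}{16}\,w(\mathcal D_2w)(\mathcal D_1w)(\mathcal D_1\mathcal D_2w_x),\qquad \alpha=-2,1,4.
\end{aligned}\tag{1}
$$
Brunelli, Das and Popowicz [1] obtained the cases $\alpha=-2,4$ from $L_t=[(L^{3/2})_{\ge2},L]$ with
$$
L_{-2}=w^2\partial_x^2+w(\mathcal D_iw)\mathcal D_i\partial_x,\qquad L_4=-(w\mathcal D_1\mathcal D_2)^2. \tag{2}
$$
A two-field generalization of $L_4$ appears in [9]. Tian, Popowicz and Liu [10] found the case $\alpha=1$, with $t$ rescaled, from $R_t=[(R^3)_{\ge2},R]$ and the non-standard operator
$$
R_1=w^{1/2}\partial_x^{-1}\mathcal D_1\mathcal D_2\,w^{1/2}\mathcal D_1\mathcal D_2 . \tag{3}
$$
Each equation (1) is related to $\mathrm{SKdV}_\alpha$ by a superconformal transformation [10, 11].

In this paper we extend both kinds of Lax operator from $N=2$ to $N=6$. We regard functions of $x$ and $n$ odd variables as chiral superfields for $N=2n$. The splitting of the operator algebra that produces HD flows then exists for $n\le2$ and breaks down at $n=3$. Our main observation is that at $n=3$ the obstruction is a single term of even order, so it is absent from skew-adjoint operators.

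Several ingredients are borrowed. The HD splitting for $n=0$ is that of Konopelchenko and Oevel [12]. Lax operators on chiral superfields were introduced for $N=2$ in [13, 14]. Skew-adjoint reductions and eigenfunction constraints are familiar from KP theory [15, 16]. Symbols in $n$ odd variables were used by Poletaeva [17] to realize superconformal algebras with $N=2n$.

Section 2 sets up the Lax formalism. Sections 3 and 4 construct the two $N=6$ hierarchies, and section 5 reduces them to the equations (1). Section 6 treats the link with a matrix KdV equation and the bosonic limit. Section 7 summarizes the results and their limits.

## 2. A Lax formulation of HD flows in superspace

Our considerations are local. Functions of $(x,\theta^1,\dots,\theta^n)$ are analytic in $x$ and take values in an auxiliary complex Grassmann algebra. Lax operators are even, and flows are understood as evolutionary vector fields. We write $\partial=\partial_x$ and $\partial_a=\partial/\partial\theta^a$. The result of applying an operator $P$ to a function $f$ is $P(f)$, while $Pf$ is a composition.

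Let $\mathcal A$ be the algebra of formal series
$$
P=\sum_{I}\sum_{k\le k_0}u_{I,k}\,\partial_I\partial^k,\qquad \partial_I=\partial_{a_1}\cdots\partial_{a_r},\quad a_1<\dots<a_r. \tag{4}
$$
We give $\partial_I\partial^k$ the order $|I|+k$, so that $\partial_a$ counts as much as $\partial$. The symbol of $P$ is obtained by replacing $\partial$ with an even variable $p$ and $\partial_a$ with odd variables $\pi_a$. Leading symbols multiply supercommutatively. Hence the commutator of operators of orders $l$ and $m$ has order at most $l+m-1$.

Let $P_+$ and $P_-$ be the parts of (4) with $k\ge0$ and $k<0$. Let $P_{\ge2}$ consist of the terms of $P_+$ with $|I|+k\geq2$. We use two Lie subalgebras, which intersect only in zero:

- $\mathcal A_{\ge2}$, the differential operators with $P=P_{\ge2}$. These are exactly the differential operators that annihilate $1,x,\theta^1,\dots,\theta^n$.
- $\mathcal A_{\le1}$, the operators of order at most one.

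The formal adjoint is defined by $u^*=u$, $\partial^*=-\partial$, $\partial_a^*=-\partial_a$ and $(PQ)^*=(-1)^{|P||Q|}Q^*P^*$, where $|P|$ is the parity. It commutes with $P\mapsto P_\pm$ and multiplies a leading symbol of order $m$ by $(-1)^m$. Thus a nonzero skew-adjoint operator has odd order, and a nonzero self-adjoint operator has even order.

**Lemma 1.** *Let $P$ be even. Suppose that $n\le2$, or that $n=3$ and $\mu P$ is skew-adjoint for some invertible even function $\mu$. Then $P-P_{\ge2}\in\mathcal A_{\le1}$. In the second case $B=P_{\ge2}$ satisfies the operator identity*
$$
\mu B+B^*\mu=B^*(\mu). \tag{5}
$$

*Proof.* The operator $J=P_+-P_{\ge2}$ is differential of order at most one, and $P_-$ has order at most $n-1$. This settles $n\le2$. For $n=3$ the operator $\mu P_-$ is skew-adjoint of order at most two, hence of order at most one.

Since $\mu P_+$ is skew-adjoint too, $\mu B+B^*\mu=-\mu J-(\mu J)^*$. The right side is a self-adjoint differential operator of order at most one, so it is multiplication by a function. Applying it to $1$ gives (5). ∎

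Now let $R$ be even and of order one. If $n=3$, assume that $\mu R$ is skew-adjoint. Then $\mu R^k$ is skew-adjoint for odd $k$, so $C_k=R^k-(R^k)_{\ge2}$ lies in $\mathcal A_{\le1}$. Consider the flows
$$
R_{t_k}=[B_k,R],\qquad \mu_{t_k}=-B_k^*(\mu),\qquad B_k=(R^k)_{\ge2},\qquad k=3,5,7,\dots \tag{6}
$$
For $n\le 2$ the field $\mu$ is omitted.

The operators $Q_a=\partial_a$ and $\bar Q_a=\theta^a\partial$ satisfy $\{Q_a,\bar Q_b\}=\delta_{ab}\partial$, and their other anticommutators vanish. This is the $N=2n$ supersymmetry algebra. With odd constants $\epsilon^a,\bar\epsilon^a$, it acts linearly by
$$
\delta R=[G,R],\qquad \delta\mu=G(\mu),\qquad G=\epsilon^aQ_a+\bar\epsilon^a\bar Q_a=-G^*. \tag{7}
$$

**Lemma 2.** *The flows (6) and the transformations (7) preserve the conditions on $R$. The flows commute with each other and with (7). This remains true if one adjoins functions $f$ with $f_{t_k}=B_k(f)$ and $\delta f=G(f)$.*

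*Proof.* The operator $[B_k,R]=[R,C_k]$ has order at most one. For $M=\mu R$, identity (5) gives $M_{t_k}=-B_k^*M-MB_k$, which is skew-adjoint. The same argument applies to $G$, which has order one and also satisfies (5).

From $\partial_{t_k}R^l=[B_k,R^l]$ and $B_k=R^k-C_k$ we obtain
$$
Z:=\partial_{t_k}B_l-\partial_{t_l}B_k-[B_k,B_l]=-\big(\partial_{t_k}C_l-\partial_{t_l}C_k+[C_k,C_l]\big). \tag{8}
$$
The first expression lies in $\mathcal A_{\ge2}$ and the second in $\mathcal A_{\le1}$, so $Z=0$. The commutator of the two flows sends $R$, $\mu$, $f$ to $[Z,R]$, $-Z^*(\mu)$, $Z(f)$, and therefore vanishes.

Finally, $G$ maps the span of $1,x,\theta^a$ into itself. So $[G,\cdot\,]$ preserves $\mathcal A_{\ge2}$ as well as $\mathcal A_{\le1}$, and it follows that $\delta B_k=[G,B_k]$. This is the equation $Z=0$ with $G$ in place of $B_l$, and commutativity follows in the same way. ∎

The system (6) has infinitely many fields. The next two sections reduce it to finitely many without losing any supersymmetry.

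## 3. A new N=6 supersymmetric HD hierarchy

Take the general second-order operator in $\mathcal A_{\ge2}$,
$$
L=v\,\partial^2+v^a\partial_a\partial+\sum_{a<b}v^{ab}\partial_a\partial_b, \tag{9}
$$
where $v$ is even and invertible, the $v^a$ are odd, and the $v^{ab}=-v^{ba}$ are even. For $n=3$ we require $\mu L$ to be self-adjoint. Comparing the first-order terms of $\mu L$ and $(\mu L)^*$ gives
$$
2(\mu v)_x=\partial_a(\mu v^a),\qquad (\mu v^a)_x=\partial_b(\mu v^{ab}), \tag{10}
$$
and the zero-order condition follows from these. The constraints are linear in the coefficients of $\mu L$ and have many solutions. For instance, any even functions $f^{ab}=-f^{ba}$ give
$$
\mu v^{ab}=f^{ab}_{2x},\qquad \mu v^a=\partial_bf^{ab}_x,\qquad \mu v=1+\tfrac12\partial_a\partial_bf^{ab}.
$$
Together with $\mu$, this family involves 16 bosonic and 16 fermionic functions of $x$.

**Theorem 1.** *Let $n\le3$, and impose (10) if $n=3$. The equations*
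$$
L_{t_k}=[B_k,L],\qquad \mu_{t_k}=-B_k^*(\mu),\qquad B_k=(L^{k/2})_{\ge2},\qquad k=3,5,7,\dots \tag{11}
$$
*are local and preserve (9) and (10). They are linearly independent, commute with each other, and are $N=2n$ supersymmetric.*

*Proof.* Put $\bar\theta_a=-\pi_a/p$. The symbol of $L$ is $p^2W^2$, where
$$
W^2=v+\bar\theta_av^a+\sum_{a<b}v^{ab}\bar\theta_a\bar\theta_b .
$$
Fix a branch of $W$. Solving $R^2=L$ order by order requires only division by $2pW$. So there is a unique root $R=L^{1/2}$ with leading symbol $pW$, and its coefficients are local in the fields.

For $n=3$, the operator $-\mu^{-1}R^*\mu$ is a root of $L$ with the same leading symbol, so it equals $R$. Thus Lemma 2 applies. Moreover $[B_k,L]$ and $[G,L]$ lie in $\mathcal A_{\ge2}$ and have order at most two, so the form (9) is preserved. At $L=w(x)^2\partial^2$, $\mu=w^{-2}$, the Lax equations are those of the classical HD hierarchy, which are linearly independent. ∎

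We next compute the lowest flow. A homogeneous symbol is a power of $p$ times a function of $(x,\theta,\bar\theta)$, that is, an $N=2n$ superfield. On $W$ the generators in (7) act as $\partial_a$ and $\theta^a\partial-\partial/\partial\bar\theta_a$. They anticommute with the super derivatives
$$
D_a=\partial_a+\bar\theta_a\partial,\qquad \bar D_a=\partial/\partial\bar\theta_a,\qquad \{D_a,\bar D_b\}=\delta_{ab}\partial .
$$

To compose two operators, one substitutes $p\to p+\partial$ and $\pi_a\to\pi_a+\partial_a$ in the first symbol and lets the result act on the second. This substitution sends $\bar\theta_a$ to $\bar\theta_a-D_a(p+\partial)^{-1}$. For even $X$ and $Y$, Taylor's formula gives
$$
p^mX\circ p^lY=p^l\Big[X(p+\partial)^m+(\bar D_aX)D_a(p+\partial)^{m-1}+\sum_{a<b}(\bar D_b\bar D_aX)D_aD_b(p+\partial)^{m-2}+\cdots\Big](Y). \tag{12}
$$

Set $S=(\bar D_aW)(D_aW)$ and $A=\sum_{a<b}(\bar D_b\bar D_aW)(D_aD_bW)$. If $L^{1/2}$ has the symbol $pW+r+sp^{-1}+\cdots$, then (12) yields
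$$
2Wr=-WW_x-S,\qquad 2Ws=-Wr_x-r^2-(\bar D_aW)(D_ar)-(\bar D_ar)(D_aW)-A .
$$
The symbol of $L^{3/2}=L\circ L^{1/2}$ is therefore
$$
p^3W^3+\tfrac32p^2W(WW_x+S)+pF+\cdots,
$$
where
$$
F=W^2(W_{2x}+2r_x+s)+(\bar D_aW^2)\,D_a(W_x+r)+\sum_{a<b}(\bar D_b\bar D_aW^2)(D_aD_bW).
$$
Inserting $r$ and $s$, we find
$$
\begin{aligned}
F={}&\tfrac14W^2W_{2x}-\tfrac18WW_x^2+\tfrac12W\big[(\bar D_aW)(D_aW_x)-(\bar D_aW_x)(D_aW)\big]+\tfrac32WA\\
&-\tfrac14(\bar D_aW)\big([D_a,\bar D_b]W\big)(D_bW)+\tfrac38S^2W^{-1}\\
&+\tfrac12\sum_{a<b}\big[(\bar D_bW)(\bar D_aW)(D_aD_bW)+(\bar D_b\bar D_aW)(D_aW)(D_bW)\big].
\end{aligned}\tag{13}
$$

By Lemma 1, the first two terms of the symbol of $L^{3/2}$ form the symbol of $B_3$, and $pF$ is the leading symbol of $C_3$. Applying (12) to $L_t=[L,C_3]$ with $t=t_3$ gives
$$
W_t=WF_x-W_xF+(\bar D_aW)(D_aF)-(\bar D_aF)(D_aW). \tag{14}
$$
Up to terms at least cubic in the derivatives of $W$, this reads
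$$
W_t=\tfrac14W^3W_{3x}+\tfrac34W^2\big[(\bar D_aW)(D_aW_{2x})-(\bar D_aW_{2x})(D_aW)\big]+\tfrac32W^2A_x+\cdots .
$$
All $2n$ super derivatives enter the nonlinear terms. The three cases are as follows.

- For $n=1$, with $\mathcal D_1=D_1+\bar D_1$ and $\mathcal D_2=i(D_1-\bar D_1)$, equation (14) is (1) with $\alpha=-2$.
- For $n=2$, it is an $N=4$ HD equation for one unconstrained superfield.
- For $n=3$, it is the $N=6$ HD equation. Here $W$ is subject to $\bar D_1\bar D_2\bar D_3W^2=0$ and to (10).

The construction cannot be continued to larger $n$, even with a different choice of $B_3$. For $n\ge4$ consider
$$
L=\partial^2+x\,\partial_1\partial_2+x^2\partial_3\partial_4, \tag{15}
$$
which is self-adjoint and of the form (9). A formula for $B_3$ that is invariant under the $Q_a$ must produce $\theta$-independent coefficients at this $L$.

**Proposition 1.** *Let $B$ be an even differential operator of order at most three with $\theta$-independent coefficients. If $[B,L]$ has order at most two for the operator (15), then the coefficient of $\partial^3$ in $B$ vanishes.*

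*Proof.* Put $u=x\pi_1\pi_2+x^2\pi_3\pi_4$. Write the third-order symbol of $B$ as $b=b_0p^3+b_1p^2+b_2p+b_3$, with $b_j$ of degree $j$ in $\pi$. The fourth-order symbol of $[B,L]$ is $b_pu_x-2pb_x$.

Its coefficients of $p^4$, $p^2$ and $p^0$ give $b_{0,x}=0$, $2b_{2,x}=3b_0u_x$ and $b_2u_x=0$. Thus $b_2=\frac32b_0u+\sum_{a<b}c_{ab}\pi_a\pi_b$ with constant $c_{ab}$. The coefficient of $\pi_1\pi_2\pi_3\pi_4$ in $b_2u_x$ is $\frac92b_0x^2+2c_{12}x+c_{34}$, whence $b_0=0$. ∎

## 4. A non-standard N=6 Lax operator

Let $n=3$ and $K=\partial^{-1}\partial_1\partial_2\partial_3$. This operator is odd and self-adjoint. Take an even vector field $\xi=\xi^0\partial+\xi^a\partial_a$, an invertible even function $\mu$, an even function $\phi$ and an odd function $\psi$. Our extension of (3) is
$$
R=\frac1{2\mu}\big(\mu\xi-(\mu\xi)^*\big)+(\phi K\psi+\psi K\phi)\,\mu . \tag{16}
$$
The first term is the general differential operator of order at most one that becomes skew-adjoint after multiplication by $\mu$.

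Viewing elements of $\mathcal A$ as pseudo-differential operators with $(4|4)\times(4|4)$ matrix coefficients, we put $\operatorname{Str}P=\int\operatorname{str}\operatorname{res}P\,dx$. As in the even case [18], this functional vanishes on commutators.

**Theorem 2.** *For the operator (16), the equations (6) together with*
$$
\phi_{t_k}=B_k(\phi),\qquad \psi_{t_k}=B_k(\psi) \tag{17}
$$
*define local, linearly independent, commuting, $N=6$ supersymmetric flows on the fields $(\xi,\mu,\phi,\psi)$. The functionals $\operatorname{Str}R^{2j}$, $j\ge1$, are conserved by all flows and are linearly independent.*

*Proof.* Since $K$ and $\psi$ are odd, $(\phi K\psi)^*=-\psi K\phi$. So $T=\phi K\psi+\psi K\phi$ is skew-adjoint. Its order is at most two, hence at most one, and Lemma 2 applies to $R$.

It remains to show that the form (16) is preserved. For an even differential operator $B$ and functions $f,h$ we have
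$$
(BfKh)_-=B(f)Kh,\qquad (fKhB)_-=fK\,B^*(h). \tag{18}
$$
Indeed, $Bf-B(f)$ annihilates $1$, so it is a sum of operators ending in $\partial$ or $\partial_a$. Since $\partial K$ is differential and $\partial_aK=0$, the first identity follows. The second is its adjoint.

By (5), (6) and (17),
$$
(\mu\phi)_{t_k}=-B_k^*(\mu\phi),\qquad (\mu\psi)_{t_k}=-B_k^*(\mu\psi).
$$
Hence (18) gives $[B_k,R]_-=(T\mu)_{t_k}$, so the negative part of the Lax equation holds identically. By Lemma 2, the differential part keeps $R_+$ of order at most one and $\mu R_+$ skew-adjoint. It therefore determines $\xi_{t_k}$.

The same argument applies to $G$, with $\delta\phi=G(\phi)$ and $\delta\psi=G(\psi)$. Commutativity and supersymmetry now follow from Lemma 2. At $\xi=\partial$, $\mu=1$, $\psi=0$ the flows give $\phi_{t_k}=\partial^k(\phi)$, so they are linearly independent.

Conservation follows from $\partial_{t_k}R^{l}=[B_k,R^{l}]$. For independence take $\xi=\partial$ and $\mu=1$, and write $\langle f\rangle=\int\partial_1\partial_2\partial_3(f)\,dx$. The part of $\operatorname{Str}R^l$ bilinear in $\phi,\psi$ is
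$$
l\operatorname{Str}(\partial^{l-1}T)=l\,\big\langle\psi\,\partial^{l-1}(\phi)-\phi\,\partial^{l-1}(\psi)\big\rangle .
$$
For even $l$ this equals $2l\langle\psi\,\partial^{l-1}(\phi)\rangle$, and these functionals are linearly independent. ∎

## 5. Reductions to the N=2 supersymmetric HD equations

We first pass from $n=3$ to $n=2$. Operators for $n=3$ carry a hat in this section. Put $e=\theta^3\partial_3$, so that $e^2=e$ and $e^*=1-e$. We restrict to Lax operators that commute with $e$, and take $\psi=\theta^3\chi/\mu$ with $\mu,\phi,\chi$ independent of $\theta^3$.

An operator commuting with $e$ has the form $\hat P=P(1-e)+P'e$, where $P$ and $P'$ are operators for $n=2$. The condition $(\mu\hat P)^*=(-1)^m\mu\hat P$ means that
$$
P'=(-1)^m\mu^{-1}P^*\mu . \tag{19}
$$
Conversely, let $P$ have order $m$ and define $P'$ by (19). Then $P'-P$ has order less than $m$, so $\hat P=P+(P'-P)e$ has order $m$. The map $\hat P\mapsto P$ deletes the terms containing $\partial_3$. It respects products, square roots and the projection $(\ )_{\ge2}$.

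For $m=2$ we have $\hat L(\theta^3)=\theta^3\mu^{-1}L^*(\mu)$. So $\hat L$ has the form (9) exactly when $L$ has this form and $L^*(\mu)=0$.

For $m=1$ put $K_2=\partial^{-1}\partial_1\partial_2$. Then
$$
(\phi K\psi+\psi K\phi)\mu=\phi K_2\chi\,(1-e)+\mu^{-1}\chi K_2\mu\phi\,e .
$$
So $\hat R$ has the form (16) exactly when $R$ has order at most one and $R_-=\phi K_2\chi$.

The operators $\hat B_k$ commute with $e$, so the flows preserve this restriction. We have $\hat B_k^*(\theta^3f)=\theta^3B_k^*(f)$ for $f$ independent of $\theta^3$. Applying (5) to $\theta^3$ then gives $\hat B_k^*(\mu)=B_k^*(\mu)$. With $P=L$ or $P=R$, the flows become
$$
P_{t_k}=[B_k,P],\qquad \phi_{t_k}=B_k(\phi),\qquad \chi_{t_k}=-B_k^*(\chi),\qquad \mu_{t_k}=-B_k^*(\mu), \tag{20}
$$
where $\phi$ and $\chi$ occur only for $P=R$. The field $\mu$ now obeys a linear equation and does not enter the other equations.

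From here on let $n=2$, $H=\mathcal D_1\mathcal D_2$ and $\rho=w^{1/2}$.

**Theorem 3.** *(i) The equations (1) with $\alpha=-2,4$, supplemented by $L^*(\mu)=0$ and $\mu_t=-B_3^*(\mu)$, are reductions of the $N=6$ HD equation.*

*(ii) For every odd $k\ge3$, the Lax equation of the operator (3) is consistent and reads $\rho_{t_k}=B_k(\rho)$. Supplemented by $\mu_{t_k}=-B_k^*(\mu)$, this hierarchy is a reduction of that in Theorem 2. Where $H(\rho)$ is invertible one may take $\mu=H(\rho)$, so that no extra field is needed.*

*Proof.* The projection used in [1, 10] expands an operator in terms $f\mathcal D_I\partial^k$ and keeps those with $k\ge0$ and $|I|+k\ge2$. These terms annihilate $1,x,\theta^i$, and the others have order at most one. So that projection coincides with ours.

We have $H^*=H\in\mathcal A_{\ge2}$ and
$$
\mathcal D_1H=\mathcal D_2\partial,\qquad \mathcal D_2H=-\mathcal D_1\partial,\qquad H^2=-\partial^2 . \tag{21}
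$$
For even $f$ it follows that
$$
HfH=-f\partial^2-(\mathcal D_if)\mathcal D_i\partial+H(f)H. \tag{22}
$$
Thus both operators (2) have the form (9), and (i) follows from (20). The equations for $\mu$ form a compatible linear system, so they have invertible local solutions.

For (ii), write $R_1=XH$ with $X=\rho\Pi\rho$ and $\Pi=\partial^{-1}H$. By (22), $R_1$ has order one. The operator $\Pi-K_2$ is differential, and (18) holds for $K_2$ with the same proof. Hence $(R_1)_-=\rho K_2H(\rho)$, and we take $\phi=\rho$ and $\chi=H(\rho)$.

Since $X^*=-X$, we have $R_1^k=X_kH$ with $X_k$ skew-adjoint for odd $k$. Expand $X_k$ in terms $f\mathcal D_I\partial^j$, and let $Y$ be the part with $j\ge0$. The adjoint respects this splitting, so $Y^*=-Y$. By (21), $(X_k-Y)H$ has order at most one. Therefore $B_k=YH$ and $B_k^*=-HY$, and
$$
[B_k,R_1]=(B_kX+XB_k^*)H .
$$

The operators $\partial\Pi$ and $\partial_a\Pi$ are differential. As in (18), it follows that
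$$
B_kX+XB_k^*=B_k(\rho)\Pi\rho+\rho\Pi B_k(\rho)+E
$$
with a differential operator $E$. If $\rho_{t_k}=B_k(\rho)$, then $[B_k,R_1]-(R_1)_{t_k}=EH$. The left side lies in $\mathcal A_{\le1}$ and the right side in $\mathcal A_{\ge2}$, so both vanish. This proves the Lax equation.

Finally, $\chi_{t_k}=HYH(\rho)=-B_k^*(\chi)$. So (20) holds, and $\mu=\chi$ solves its last equation. ∎

For $k=3$, part (ii) is the equation of [10].

## 6. Reciprocal link and bosonic limit of the N=6 HD equation

The Berezin integral in three odd variables $\varrho^a$ defines an odd nondegenerate form on their Grassmann algebra. Under the symmetrized product, the self-adjoint operators on this algebra form the simple Jordan superalgebra $JP_4$, of dimension $(16|16)$ [19]. Let $U(y,t)$ be an even element of it that solves the KdV equation of Jordan type [20]
$$
U_t=\tfrac14U_{3y}+\tfrac34(UU_y+U_yU). \tag{23}
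$$
This is the Lax equation $\tilde L_t=[\tilde B,\tilde L]$ for
$$
\tilde L=\partial_y^2+U,\qquad \tilde B=(\tilde L^{3/2})_+=\partial_y^3+\tfrac32U\partial_y+\tfrac34U_y .
$$

Choose five solutions of the compatible system $\tilde L(f)=0$, $f_t=\tilde B(f)$, and write them as $\eta$, $\eta x$, $\eta\theta^1$, $\eta\theta^2$, $\eta\theta^3$. We require that $\eta$ be even and invertible and that $(x,\theta)$ be local coordinates. Such solutions exist: at $y=t=0$, prescribe $(f,f_y)$ to be $(1,0)$, $(0,1)$ and $(\varrho^a,0)$.

**Theorem 4.** *In the coordinates $(x,\theta)$, the pair*
$$
L=\eta^{-1}\tilde L\eta,\qquad \mu=\eta^2\operatorname{Ber}\frac{\partial(y,\varrho)}{\partial(x,\theta)}
$$
*satisfies (9), (10) and the flow $k=3$ of (11).*

*Proof.* Being self-adjoint, $U$ has order at most two. So $L$ is a second-order operator annihilating $1,x,\theta^a$, and it has the form (9). The change of variables in the Berezin integral shows that $\mu L$ is self-adjoint.

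Write $\eta^{-1}(\partial_t-\tilde B)\eta=\partial_t-B$, where the new $\partial_t$ is taken at fixed $(x,\theta)$. Then $L_t=[B,L]$. The operator $B$ is differential and annihilates $1,x,\theta^a$, so $B\in\mathcal A_{\ge2}$. It differs from $\eta^{-1}\tilde B\eta$ by an operator of order at most one.

By Lemma 1, $\tilde L^{3/2}-\tilde B$ has order at most one. The change of coordinates preserves order, because $\partial_y$ becomes a first-order operator with invertible leading symbol. Hence $L^{3/2}-B\in\mathcal A_{\le1}$, which means that $B=(L^{3/2})_{\ge2}$.

Finally, $\partial_t-\tilde B$ is skew-adjoint, so $\mu(\partial_t-B)$ is skew-adjoint in the new variables. This says that $\mu_t=-\mu B-B^*\mu=-B^*(\mu)$. ∎

In the bosonic limit, $U$ preserves the even and odd parts of the Grassmann algebra, and the form pairs these two parts with each other. In dual bases $U=\operatorname{diag}(u,u^{T})$, where $u$ is an arbitrary $4\times4$ matrix, and (23) becomes
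$$
u_t=\tfrac14u_{3y}+\tfrac34(uu_y+u_yu).
$$
Theorem 4 thus maps solutions of the full $4\times4$ matrix KdV equation to solutions of the bosonic limit of the $N=6$ HD equation.

## 7. Conclusions

We have extended the standard and the non-standard Lax formulations of the supersymmetric HD hierarchy from $N=2$ to $N=6$, with proofs that cover all flows. The two hierarchies contain the three scalar $N=2$ HD equations, and the standard one also contains an $N=4$ equation for one unconstrained superfield.

Some questions remain open. Infinitely many conservation laws were obtained only for the non-standard $N=6$ hierarchy, and Hamiltonian structures were not considered. We worked over $\mathbb C$; with real fields, three of the six supersymmetries square to $\partial$ and three to $-\partial$. Proposition 1 rules out $N\ge8$ only for Lax operators of the form (9), and leaves other constructions possible.

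## References

[1] J. C. Brunelli, A. Das and Z. Popowicz, J. Math. Phys. **44** (2003) 4756; arXiv:nlin/0304047.

[2] C.-A. Laberge and P. Mathieu, Phys. Lett. B **215** (1988) 718.

[3] P. Labelle and P. Mathieu, J. Math. Phys. **32** (1991) 923.

[4] Z. Popowicz, Phys. Lett. A **174** (1993) 411.

[5] S. Krivonos, A. Pashnev and Z. Popowicz, Mod. Phys. Lett. A **13** (1998) 1435.

[6] F. Delduc, E. Ivanov and S. Krivonos, J. Math. Phys. **37** (1996) 1356.

[7] H. Aratyn and C. Rasinariu, Manifestly supersymmetric Lax integrable hierarchies, arXiv:hep-th/9608107.

[8] H. L. Carrion, M. Rojas and F. Toppan, Division algebras and extended N=2,4,8 superKdVs, arXiv:nlin/0109002.

[9] A. Das and Z. Popowicz, Bosonic reduction of susy generalized Harry Dym equation, arXiv:nlin/0404017.

[10] K. Tian, Z. Popowicz and Q. P. Liu, A non-standard Lax formulation of the Harry Dym hierarchy and its supersymmetric extension, arXiv:1110.2023.

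[11] K. Tian and Q. P. Liu, J. Math. Phys. **53** (2012) 053503.

[12] B. G. Konopelchenko and W. Oevel, Publ. RIMS Kyoto Univ. **29** (1993) 581.

[13] Z. Popowicz, Phys. Lett. B **319** (1993) 478.

[14] F. Delduc and L. Gallot, Commun. Math. Phys. **190** (1997) 395.

[15] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, J. Phys. Soc. Japan **50** (1981) 3813.

[16] W. Oevel and W. Strampp, Commun. Math. Phys. **157** (1993) 51.

[17] E. Poletaeva, On representations of the exceptional superconformal algebra $CK_6$, arXiv:hep-th/0311247.

[18] M. Adler, Invent. Math. **50** (1979) 219.

[19] V. G. Kac, Commun. Algebra **5** (1977) 1375.

[20] S. I. Svinolupov, Theor. Math. Phys. **87** (1991) 611.
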